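\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\chara}{char}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}

\title[The nonarchimedean integral geometry formula]
{A short proof of the nonarchimedean integral geometry formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{kinematic formula, local fields, homogeneous spaces, tubes, Sard's lemma}
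\subjclass[2020]{32P05, 53C65, 60D05}

\begin{abstract}
Let $G$ be a compact analytic group over a nonarchimedean local field of
characteristic zero. B\"urgisser, Kulkarni and Lerario showed that random
translates of submanifolds of a homogeneous space $G/H$ almost surely meet
transversely, and they computed the expected volume of the intersection.
We give a short, self-contained proof of their theorem. It replaces the
submanifolds by thin tubes, which over such a field can be done without error,
and then applies Fubini's theorem. In positive characteristic, the same
argument gives the expected volume of the transverse part of the intersection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Integral geometry over local fields}

Poincar\'e's formula computes the average volume of the intersection of
submanifolds that are moved at random by a group of isometries. For Riemannian
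homogeneous spaces it is proved by Howard~\cite{howard}, and an extension to
any number of submanifolds appears in~\cite{BL}. Over nonarchimedean fields,
there are local Crofton formulas~\cite{CCL,forey}, and Kulkarni and
Lerario~\cite{KL} found the analogue of Poincar\'e's formula for projective
spaces over~$\Q_p$. The formula for general compact homogeneous spaces is the
main theorem of B\"urgisser, Kulkarni and Lerario~\cite{BKL}, who apply it to
Schubert calculus and to random fewnomials. The purpose of this note is to give
a simpler proof of that theorem.

\subsection{The integral geometry formula}

We fix a nonarchimedean local field $K$, and write $R$ for its valuation ring
and $q$ for the size of its residue field. An \emph{$R$--structure} on a
$K$--analytic manifold is a locally constant family of lattices in the tangent
spaces. It gives each submanifold $Y$ a measure $\Omega_Y$, of total mass
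$|Y|$. On an analytic group, an $R$--structure is called \emph{compatible} if
left and right translations preserve it. It then descends to the homogeneous
spaces of the group.

The following is \cite[Theorem~1.3.1]{BKL}; we prove it as
Theorem~\ref{thm:IGF}. The \emph{average scaling factor} $\sigma_H$ in the
statement is recalled in Definition~\ref{def:sigma}.

\begin{thm}[B\"urgisser, Kulkarni, Lerario]\label{thm:main}
Assume $\chara K=0$. Consider a compact $K$--analytic group $G$ with a
compatible $R$--structure, a closed $K$--analytic subgroup $H$, and
$K$--analytic submanifolds $Y_1,\ldots,Y_m$ of $G/H$ whose codimensions add up
to at most $\dim G/H$. If $g_1,\ldots,g_m\in G$ are independent and Haar
distributed, then almost surely the translates $g_iY_i$ meet transversely, and
\[
 \E\,|g_1Y_1\cap\cdots\cap g_mY_m|
 =\frac{1}{|G/H|^{m-1}}\int_{Y_1\times\cdots\times Y_m}
   \sigma_H\,\Omega_{Y_1\times\cdots\times Y_m}.
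\]
\end{thm}

The $Y_i$ need not be closed or have finite volume; the identity holds in
$[0,\infty]$.

The proof in~\cite{BKL}, which is the only one we know of in this generality,
follows the real case. It first establishes a coarea formula
\cite[\S3.3]{BKL}. The Jacobian needed to apply it is computed from a normal
form and a duality theorem for pairs of subspaces \cite[\S\S4.2--4.3]{BKL},
which rest on a block Smith normal form \cite[\S2.2]{BKL}. With these tools,
Howard's argument gives a formula for two submanifolds of the group $G$. The
passage to $m$ submanifolds and the descent to $G/H$ are then taken
from~\cite{BL}, see \cite[\S5.4]{BKL}.

\subsection{Intersecting tubes}

When the $Y_i$ are open sets, Theorem~\ref{thm:main} is Fubini's theorem. We
reduce the general case to an integral over open sets. If $F$ is a submersion
to $K^c$, and $\phi$ is locally constant with compact support, then
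\begin{equation}\label{eq:idea}
 \int_{F=0}\phi\;=\;r^{-c}\int_{\|F\|\le r}\phi\,\|dF\|
\end{equation}
for all small $r\in q^{\Z}$. There is no error term, and one $r$ serves for a
whole compact family of maps (Lemma~\ref{le:tube}). We apply \eqref{eq:idea}
from left to right to the intersection of the translates, average over the
group, and apply \eqref{eq:idea} from right to left to
$Y_1\times\cdots\times Y_m$. This proves the formula for all $m$ at once and
directly on $G/H$. The group enters this computation only through the invariance
of Haar measure. No theory of pairs of subspaces is needed, because for
normalized equations $\|dF\|$ is, by definition, the quantity whose average
is~$\sigma_H$.

Transversality is a separate matter. As in~\cite{BKL}, it comes from Sard's
lemma, of which we include a two-paragraph proof. This is the only use of the
hypothesis $\chara K=0$. We therefore also obtain the formula in positive
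characteristic, for the transverse part of the intersection.

The ingredients have well known precedents. Counting zeros by an integral over
a tube is Kac's method~\cite{kac}, which Evans~\cite{evans} adapted to
$p$--adic fields. For one function of one variable, \eqref{eq:idea} is
established by Caruso in the proof of \cite[Theorem~1.1]{caruso}. Its exactness
is a form of the classical local constancy of fibre integrals, see
\cite[Chapters~7--8]{igusa}. Tubes are used to describe $p$--adic volumes in
\cite{serre81,oesterle,KL}. Over the reals, Stecconi \cite[\S5.1]{stecconi}
derives Howard's formula for two submanifolds of complementary dimensions from
a general Kac--Rice formula; this is the earlier argument closest in spirit to
ours. What we add is the observation that the exact identity \eqref{eq:idea},
used twice, already gives the general formula. No result of these works is
needed below, apart from the textbook facts in Section~\ref{se:analysis}.

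\section{Preliminaries}

\subsection{Analysis on $K$--analytic manifolds}\label{se:analysis}

Unless stated otherwise, $K$ has arbitrary characteristic. A uniformizer has
absolute value $q^{-1}$. We give $K^n$ the maximum norm and the Haar measure
$\mu$ with $\mu(R^n)=1$. For $r\in q^{\Z}$, the ball $\{\|t\|\le r\}$ of $K^n$
is an additive subgroup of measure $r^n$.

Manifolds are $K$--analytic, Hausdorff, second countable and of pure dimension.
Submanifolds are embedded. The compact open sets form a basis of the topology.
A finite or countable cover by such sets can be made disjoint, by removing from
each member the union of its predecessors.

We use two standard facts about an analytic map $\varphi$ between open subsets
of~$K^n$. First, if $D_x\varphi$ is invertible, then $\varphi$ is bianalytic
near $x$ \cite[Part~II, Chapters~II--III]{serre}. In particular, fibres of
submersions are submanifolds. Second, if $\varphi\colon U\to V$ is bianalytic,
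then $\int_V\psi\,d\mu=\int_U(\psi\circ\varphi)\,|\det D\varphi|\,d\mu$ for
Borel functions $\psi\ge0$ \cite[\S7.4]{igusa}.

\subsection{Sard's lemma}

A point is \emph{critical} for an analytic map if the derivative there is not
onto. Its image is then a \emph{critical value}. The next result is
\cite[Theorem~2.3.3]{BKL}; we give a shorter proof in Appendix~\ref{se:sard}.

\begin{thm}[Sard's lemma]\label{th:sard}
If $\chara K=0$, the critical values of an analytic map $\pi\colon M\to N$ form
a null set in every chart of $N$.
\end{thm}

\section{$R$--structures and tubes}

In this section we recall the definition of volume from \cite[\S3]{BKL}, and we
prove~\eqref{eq:idea}.

\subsection{Norms and volumes}

\begin{defi}
An \emph{$R$--structure} on an $n$--dimensional manifold $M$ is a family of
$R$--lattices $\Lambda_x\subseteq T_xM$ of rank $n$ that is locally constant in
every chart.
\end{defi}

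Since $\GL_n(R)$ is open, it is equivalent to ask that the lattices be locally
spanned by an analytic frame. A product of manifolds carries the product
lattices. A submanifold $Y$ carries the lattices $\Lambda_x\cap T_xY$. (These
are locally constant: a frame of $TY$ which is part of a basis of $\Lambda_x$
at one point remains so nearby.)

For an alternating $k$--form $\alpha$ on $T_xM$ we put
\[
 \|\alpha\|:=\max\big\{|\alpha(v_1,\ldots,v_k)| :
 v_1,\ldots,v_k\in\Lambda_x\big\}.
\]
This is the largest absolute value of a coefficient of $\alpha$ with respect to
a basis of~$\Lambda_x$. If $\alpha$ depends analytically on $x$, and possibly on
parameters, then $\|\alpha\|$ is continuous with values in $q^{\Z}\cup\{0\}$.
Hence \emph{$\|\alpha\|$ is locally constant wherever it is nonzero}.

For a map $F=(F^1,\ldots,F^c)$ to $K^c$, we abbreviate
\[
 dF:=dF^1\wedge\cdots\wedge dF^c ,
\]
with $dF=1$ if $c=0$. So $dF\neq0$ at $x$ iff the derivative $D_xF$ is onto.
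The \emph{volume measure} of $M$ is given in any chart $\tau$ by
\begin{equation}\label{eq:vol}
 \Omega_M=\frac{d\mu(\tau)}{\|d\tau\|}.
\end{equation}
It is independent of the chart by the change of variables formula. In other
words, $\Omega_M$ is the absolute value of an $n$--form of norm one. For $n=0$
it is the counting measure.

We need one fact from linear algebra.

\begin{lemma}\label{le:wedge}
Let $\alpha$ be the wedge product of $c$ independent linear forms on $T_xM$,
with common kernel $L$. Then every $(n-c)$--form $\beta$ on $T_xM$ satisfies
\[
 \|\alpha\wedge\beta\|=\|\alpha\|\cdot\big\|\beta|_L\big\| ,
\]
where $L$ carries the lattice $\Lambda_x\cap L$.
\end{lemma}

\begin{proof}
The module $\Lambda_x/(\Lambda_x\cap L)$ is finitely generated and torsion
free, hence free. So $\Lambda_x$ has a basis $e_1,\ldots,e_n$ whose last $n-c$
vectors form a basis of $\Lambda_x\cap L$. Then
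$\alpha=a\,e_1^*\wedge\cdots\wedge e_c^*$ with $|a|=\|\alpha\|$, and
$(\alpha\wedge\beta)(e_1,\ldots,e_n)=a\,\beta(e_{c+1},\ldots,e_n)$.
\end{proof}

\subsection{An exact tube formula}

Let $M$ be an $n$--dimensional manifold with an $R$--structure, let $P$ be a
manifold of parameters, and let $W\subseteq P\times M$ be compact and open. For
a function $F$ on $W$ and $g\in P$, we write $F_g:=F(g,\cdot)$. This is a
function on an open subset of $M$.

\begin{lemma}\label{le:tube}
Let $F\colon W\to K^c$ be analytic, where $c\le n$, and put
$J(g,x):=\|dF_g(x)\|$. Let $\phi\colon W\to\R$ be locally constant, and zero
wherever $J$ is zero. Then there is $r_0>0$ such that, for all $g\in P$ and all
$r\in q^{\Z}$ with $r\le r_0$,
\[
 \int_{Z_g}\phi_g\,\Omega_{Z_g}
 =r^{-c}\int_{\|F_g\|\le r}\phi_g\,J_g\,\Omega_M ,
\]
where $Z_g$ denotes the submanifold $\{F_g=0,\ J_g\neq0\}$ of $M$.
\end{lemma}

\begin{proof}
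Near a point where $\phi\ne0$, we can choose $n-c$ local coordinate functions
$u$ on $M$ with $dF_g\wedge du\neq0$. By the inverse function theorem,
\[
 \Theta(g,x):=\big(g,F(g,x),u(x)\big)\in P\times K^c\times K^{n-c}
\]
is bianalytic near that point. The set $\{\phi\ne0\}$ is compact and open, and
both sides of the assertion are additive in $\phi$. Cutting this set into
finitely many compact open pieces, we may thus assume that $\Theta$ is
bianalytic on all of $W$. Define
\[
 \psi:=\frac{\phi\,J}{\|dF_g\wedge du\|}\circ\Theta^{-1}
\]
on $\Theta(W)$, and $\psi:=0$ elsewhere. This function is locally constant with
compact support.

Now $(F_g,u)$ is a chart of $M$ and $u$ is a chart of $Z_g$. On $Z_g$,
Lemma~\ref{le:wedge} gives $\|dF_g\wedge du\|=J_g\,\big\|du|_{Z_g}\big\|$. So
by \eqref{eq:vol}, the two sides of the assertion are
\[
 \int\psi(g,0,u)\,d\mu(u)
 \qquad\text{and}\qquad
 r^{-c}\int_{\|t\|\le r}\int\psi(g,t,u)\,d\mu(u)\,d\mu(t).
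\]
The support of $\psi$ is a finite union of open sets $A\times B\times C$ on
which $\psi$ is constant, with $B\subseteq K^c$ a closed ball. Let $r_0$ be the
smallest radius of these balls. Each $B$ is invariant under translation by
vectors of norm at most $r_0$. Hence $\psi(g,t,u)=\psi(g,0,u)$ for all $g,u$
and all $\|t\|\le r_0$, and the two sides agree.
\end{proof}

\section{Nonarchimedean integral geometry}

We now describe the setting, state the theorem in the form in which we prove
it, and give the proof.

\subsection{Homogeneous spaces}\label{se:hom}

Let $G$ be a compact $K$--analytic group and let $H$ be a closed subgroup that
is also a submanifold. Then $X:=G/H$ is a compact manifold, $G$ acts on it
analytically, and the orbit maps $G\to X$ are submersions
\cite[Part~II, Chapter~IV, \S5]{serre}. We write $o\in X$ for the coset $H$.
Expectations over compact groups refer to the Haar probability measure, which
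is invariant under left and right translation and under inversion.

We fix any $G$--invariant $R$--structure on $X$. The one meant in
Theorem~\ref{thm:main} has as its lattice at $ao$ the image of
$\Lambda_a\subseteq T_aG$. Right invariance of the $R$--structure on $G$ makes
this well defined, and left invariance makes it $G$--invariant.

If $a\in G$ is Haar distributed, then $ao$ has the law $\Omega_X/|X|$. Indeed,
for a Borel function $\psi\ge0$, the number $\E_a\psi(ax)$ does not depend on
$x\in X$. Integrating it over $x$ gives
$|X|\,\E_a\psi(ao)=\int_X\psi\,\Omega_X$, since $\Omega_X$ is invariant.

\subsection{The Poincar\'e formula}

For subspaces $V_1,\ldots,V_m$ of $T_o^*X$, put
\begin{equation}\label{eq:sigma}
 \sigma(V_1,\ldots,V_m):=\|\nu_1\wedge\cdots\wedge\nu_m\| ,
\end{equation}
where $\nu_i$ is any element of norm one in the top exterior power of $V_i$.
For instance, one can take the wedge product of a basis of
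$V_i\cap\Lambda_o^*$, as is done in \cite[\S4.3]{BKL}; it has norm one because
such a basis extends to a basis of the dual lattice $\Lambda_o^*$.

Let $Y_1,\ldots,Y_m$ be submanifolds of $X$ of codimensions $c_1,\ldots,c_m$,
with $c:=\sum_ic_i\le\dim X$. We put
$Y:=Y_1\times\cdots\times Y_m\subseteq X^m$. The \emph{conormal space}
$N_yY_i\subseteq T_y^*X$ is the annihilator of $T_yY_i$.

\begin{defi}[{\cite[\S5.3]{BKL}}]\label{def:sigma}
Given $(y_1,\ldots,y_m)\in Y$, choose $\xi_i\in G$ with $\xi_io=y_i$, so that
pullback by $\xi_i$ carries $T^*_{y_i}X$ to $T^*_oX$. The \emph{average scaling
factor} is
\[
 \sigma_H(y_1,\ldots,y_m):=\E_{h\in H^m}\,
 \sigma\big((\xi_1h_1)^*N_{y_1}Y_1,\ldots,(\xi_mh_m)^*N_{y_m}Y_m\big).
\]
\end{defi}

This does not depend on the $\xi_i$, by invariance of the Haar measure of $H$.
We denote by $(g_1Y_1\cap\cdots\cap g_mY_m)^{\mathrm{tr}}$ the set of points
where the $g_iY_i$ meet \emph{transversely}, meaning that the sum of their
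conormal spaces is direct. It is a submanifold of codimension $c$, possibly
empty. The two parts of the next result together give Theorem~\ref{thm:main}.

\begin{thm}\label{thm:IGF}
In the above setting:
\begin{enumerate}
\item In any characteristic,
\[
 \E_{g\in G^m}\big|(g_1Y_1\cap\cdots\cap g_mY_m)^{\mathrm{tr}}\big|
 =\frac{1}{|X|^{m-1}}\int_Y\sigma_H\,\Omega_Y .
\]
\item If $\chara K=0$, then for almost all $g\in G^m$ the $g_iY_i$ meet
transversely at each of their common points.
\end{enumerate}
\end{thm}

Before the proof, we record the special case used for the applications
in~\cite{BKL}, and we comment on the characteristic.

\begin{cor}
Assume $\chara K=0$. Suppose that, for each $i$, any tangent space of $Y_i$ can
be moved to any other by an element of $G$. Then for every $y\in Y$,
\[
 \E_{g\in G^m}|g_1Y_1\cap\cdots\cap g_mY_m|
 =\sigma_H(y)\,|X|\,\prod_{i=1}^m\frac{|Y_i|}{|X|}.
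\]
\end{cor}

\begin{proof}
The hypothesis allows us to choose $\xi_i$ so that $\xi_i^*N_{y_i}Y_i$ does not
depend on~$y_i$. Hence $\sigma_H$ is constant.
\end{proof}

\begin{remark}
Part (2) is false for $K=\F_p(\!(t)\!)$. This follows from an example of
Deligne, see \cite{TVVW} and \cite[\S2.3]{BKL}. The map
$\theta(x)=\sum_{j=1}^pt^{j-1}x_j^p$ is a bijection $R^p\to R$ with zero
derivative. In $G=X=R^{p+1}$, every translate of the graph of $\theta$
therefore meets every translate of $R^p\times\{0\}$, and does so tangentially.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:IGF}}

\subsubsection{Normalized equations}

Every point of $Y_i$ has a compact open neighbourhood $U_i$ in $X$, with an
analytic map $f_i\colon U_i\to K^{c_i}$, such that
\[
 Y_i\cap U_i=f_i^{-1}(0)\qquad\text{and}\qquad\|df_i\|=1\ \text{ on }U_i .
\]
Indeed, take local equations with independent differentials, shrink $U_i$ until
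$\|df_i\|$ is constant, and rescale one equation if necessary. Countably many
disjoint sets of this kind cover $Y_i$. Both sides of (1) are countably
additive with respect to such a partition of $Y_i$, and a countable union of
null sets is null. So for both parts we may assume $Y_i=f_i^{-1}(0)$.

Put $U:=U_1\times\cdots\times U_m$ and
$f:=f_1\times\cdots\times f_m\colon U\to K^c$. Then $Y=f^{-1}(0)$. Moreover
$\|df\|=1$, since the nonzero coefficients of $df$ are the products of nonzero
coefficients of the $df_i$.

For $g\in G^m$, $x\in X$ and $a\in G$, we write
\[
 gx:=(g_1x,\ldots,g_mx)\in X^m,\qquad ga:=(g_1a,\ldots,g_ma)\in G^m.
\]
On the compact open set $W:=\{(g,x)\mid gx\in U\}$ of $G^m\times X$ we consider
\[
 F(g,x):=f(gx),\qquad
 J(g,x):=\|dF_g(x)\|=\big\|(g_1^*df_1\wedge\cdots\wedge g_m^*df_m)(x)\big\| .
\]
We extend $J$ by zero to $G^m\times X$. By construction,
\[
 Z_g:=\{F_g=0,\ J_g\ne0\}
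 =(g_1^{-1}Y_1\cap\cdots\cap g_m^{-1}Y_m)^{\mathrm{tr}} .
\]
As inversion preserves the Haar measure, we may work with these translates.

We note two properties of $J$. Since $F_{ga}=F_g\circ a$ and $a$ preserves
norms,
\begin{equation}\label{eq:equiv}
 J(g,ax)=J(ga,x).
\end{equation}
If $go=y\in Y$, then $(g_i^*df_i)(o)$ is an element of norm one in the top
exterior power of $g_i^*N_{y_i}Y_i$. So by \eqref{eq:sigma} and
Definition~\ref{def:sigma},
\begin{equation}\label{eq:Jsigma}
 \sigma_H(go)=\E_{h\in H^m}J(gh,o)\qquad\text{whenever }go\in Y .
\end{equation}

\subsubsection{The formula}

For $\delta>0$, the functions $\one_{\{J\ge\delta\}}$ and
$J^\delta:=J\cdot\one_{\{J\ge\delta\}}$ are locally constant on $G^m\times X$.
Define a function on $X^m$ by
\[
 s^\delta(go):=\E_{h\in H^m}J^\delta(gh,o),\qquad g\in G^m .
\]
It is locally constant too. Indeed, by compactness there is a neighbourhood $V$
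of the identity in $G^m$ such that $J^\delta(vg,o)=J^\delta(g,o)$ for all
$v\in V$ and all $g$. Thus $s^\delta$ is constant on the neighbourhood $Vgo$
of $go$.

Let $T_r:=\{y\in U\mid\|f(y)\|\le r\}$. We apply Lemma~\ref{le:tube} twice:
first to $F$, with $P=G^m$ and $\phi=\one_{\{J\ge\delta\}}$, and then to $f$,
with $P$ a point and $\phi=s^\delta$. For one sufficiently small $r$, and all
$g\in G^m$, this gives
\begin{align}
 \big|Z_g\cap\{J_g\ge\delta\}\big|
   &=r^{-c}\int_X\one_{T_r}(gx)\,J^\delta(g,x)\,\Omega_X(x),\label{eq:first}\\
 \int_Ys^\delta\,\Omega_Y
   &=r^{-c}\int_{T_r}s^\delta\,\Omega_{X^m}.\label{eq:second}
\end{align}
The expectation over $g$ of the integrand in \eqref{eq:first} does not depend
on $x$: write $x=ao$, use \eqref{eq:equiv}, and note that $ga$ is again Haar
distributed. By Fubini's theorem,
\begin{align*}
 \E_g\big|Z_g\cap\{J_g\ge\delta\}\big|
 &=r^{-c}\,|X|\;\E_g\big[\one_{T_r}(go)\,J^\delta(g,o)\big]\\
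 &=r^{-c}\,|X|\;\E_g\big[\one_{T_r}(go)\,s^\delta(go)\big]\\
 &=r^{-c}\,|X|^{1-m}\int_{T_r}s^\delta\,\Omega_{X^m}\\
 &=|X|^{1-m}\int_Ys^\delta\,\Omega_Y .
\end{align*}
For the second equality we replaced $g$ by $gh$, which changes neither $go$ nor
the law of $g$, and averaged over $h\in H^m$. The third holds because $go$ has
the law $\Omega_{X^m}/|X|^m$, see Section~\ref{se:hom}. The last one is
\eqref{eq:second}.

Now let $\delta$ decrease to $0$. The sets $Z_g\cap\{J_g\ge\delta\}$ increase to
$Z_g$, and by \eqref{eq:Jsigma} the functions $s^\delta$ increase to
$\sigma_H$ on $Y$. In particular, $g\mapsto|Z_g|$ and $\sigma_H$ are
measurable, and part (1) follows by monotone convergence.

\subsubsection{Transversality}

This is the usual parametric transversality argument \cite[Chapter~2]{GP}. The
map $F$ is a submersion, because $f$ and the orbit maps $g\mapsto gx$ are. So
$\mathcal Z:=F^{-1}(0)$ is a submanifold of $G^m\times X$, with tangent spaces
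$\ker DF$. The Haar measure is the absolute value of an invariant top form, so
it has a density in every chart. By Theorem~\ref{th:sard}, almost every $g$ is
therefore a regular value of the projection $\mathcal Z\to G^m$.

Let $g$ be a regular value and let $(g,x)\in\mathcal Z$. Then $\ker DF$
projects onto $T_gG^m$, that is,
\[
 \ker DF+(0\times T_xX)=T_gG^m\times T_xX .
\]
Applying the surjective map $DF$, we see that $D_xF_g$ is onto. Hence the
$g_i^{-1}Y_i$ meet transversely at $x$. This proves part (2). \qed

\section{Appendix}

\subsection{Proof of Theorem~\ref{th:sard} (Sard's lemma)}\label{se:sard}

We use two devices from the classical proof~\cite{milnor}, which \cite{BKL}
follows: restriction to the zero set of a derivative, and slicing. The argument
becomes shorter if one first treats scalar functions, for which there is a
stronger statement. Its real counterpart is proved in~\cite{soucek}.

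\smallskip
\emph{An analytic function $f\colon M\to K$ has at most countably many critical
values.} We use induction on $n=\dim M$. If $n=0$, then $M$ is countable. If
$n>0$, we may assume by second countability that $M$ is open in $K^n$. For each
multi-index $\alpha$, the set
\[
 S_\alpha:=\{\partial^\alpha f=0,\ d(\partial^\alpha f)\neq0\}
\]
is a submanifold of dimension $n-1$, possibly empty. The points near which $f$
is constant contribute countably many values, again by second countability. Let
$x$ be any other critical point. Since $\chara K=0$, Taylor's formula shows that
some derivative of $f$ of positive order is nonzero at $x$. Choose one of least
order and write it as $\partial_j\partial^\alpha f$. Then $\alpha\ne0$ because
$x$ is critical, so $\partial^\alpha f(x)=0$ by minimality. Thus
$x\in S_\alpha$, and $f(x)$ is a critical value of $f|_{S_\alpha}$. By
induction, these restrictions have countably many critical values altogether.

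\smallskip
\emph{The general case.} By second countability we may assume $N=K^k$. We use
induction on $k$; for $k=0$ there are no critical points. The set $C$ of
critical values is the continuous image of a closed subset of $M$, so it is a
countable union of compact sets, and hence Borel. Write $\pi=(f,\pi')$ with
$f\colon M\to K$. Suppose $t\in K$ is not one of the countably many critical
values of $f$. Then $M_t:=f^{-1}(t)$ is a submanifold with tangent spaces
$\ker df$, and a point of $M_t$ is critical for $\pi$ iff it is critical for
$\pi'|_{M_t}$. By induction, the slice $\{v\in K^{k-1}\mid(t,v)\in C\}$ is a
null set. By Fubini's theorem, so is $C$. \qed

\end{document}
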